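\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nh}{\operatorname{\underline{hocolim}}}
\newcommand{\hc}{\operatorname{hocolim}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathfrak T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[Non-Hausdorff homotopy colimits over small categories]{Non-Hausdorff homotopy colimits over small categories and the range of a theorem of Fern\'andez and Minian}
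\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez and Minian proved that the homotopy colimit of a diagram of spaces over a finite poset is weakly equivalent to the non-Hausdorff homotopy colimit of a diagram of finite posets modelling it. We determine all the small categories over which this holds, first when the models are arbitrary posets and then when they are arbitrary topological spaces. For posets, the condition is that the arrows coequalizing any given parallel pair form a homologically acyclic category. For spaces and a countable indexing category, it is that the constant arrows out of any given object do. For every small category we also find the optimal connectivity of the comparison map.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a diagram of posets indexed by a small category $\C$. Its Grothendieck construction $\C\int X$ has as objects the pairs $(c,x)$ with $x\in X_c$, and an arrow $(c,x)\to(d,y)$ for each $f:c\to d$ such that $fx\le y$. By Thomason's theorem \cite{Th}, the classifying space of this category is a homotopy colimit of the classifying spaces $BX_c$. When $\C$ is a poset so is $\C\int X$, and one can regard it directly as a topological space whose open sets are the downsets. This space is the \emph{non-Hausdorff homotopy colimit} $\nh X$. The main theorem of Fern\'andez and Minian \cite[Thm 3.1]{FM} says that, if $\C$ and all the $X_c$ are finite posets, every objectwise weak equivalence $\phi:K\to X$ from a diagram of spaces induces a weak equivalence
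\[\hat\phi:\hc K\to\nh X.\]

Both $\nh X$ and $\hat\phi$ make sense for any small category $\C$ and any diagram $X$ of topological spaces: $\nh X$ is the lax colimit of $X$ for the specialization order (Definition \ref{def}). It is even enough that $\phi$ be a \emph{lax} morphism, commuting with the transition maps up to this order. In this article we find out exactly when the theorem remains true. Some hypothesis is needed. If $\C$ consists of two parallel arrows and each $X_c$ is a point, then $\hc X$ is a circle and $\nh X$ is contractible. The reason is that a topology remembers whether there is an arrow $(c,x)\to(d,y)$, and forgets how many there are.

Given parallel arrows $f,g:c\to d$, let $E(f,g)$ be the full subcategory of $d/\C$ formed by the arrows $h$ with $hf=hg$. We call a category \emph{acyclic} if its classifying space has the integral homology of a point. Our first main result is the following.

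\begin{theorem*}
For a small category $\C$ the following are equivalent.
\begin{enumerate}
\item The map $\hat\phi:\hc K\to\nh X$ is a weak equivalence for every $\C$-diagram of spaces $K$, every $\C$-diagram of posets $X$ and every lax morphism $\phi:K\to X$ which is an objectwise weak equivalence.
\item $E(f,g)$ is acyclic for every pair of parallel arrows $f,g$ of $\C$.
\end{enumerate}
\end{theorem*}

In a poset $E(f,g)=d/\C$ has an initial object, so this contains the theorem of \cite{FM}. It also applies to filtered categories and to categories with a terminal object. Although (1) concerns homotopy groups, (2) involves only homology, and $E(f,g)$ need not be contractible (Example \ref{exA}).

For diagrams of arbitrary spaces the answer is different, since a path in $\nh X$ may use infinitely many arrows at once. Recall that $h:d\to e$ is \emph{constant} if $hf=hg$ for all parallel arrows $f,g$ with target $d$. Let $E(d)$ be the full subcategory of $d/\C$ formed by the constant arrows.

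\begin{theorem*}
If $E(d)$ is acyclic for every object $d$ of $\C$, then statement {\rm(1)} holds with $X$ any diagram of topological spaces. If $\C$ is countable, the converse is true.
\end{theorem*}

The converse fails for uncountable categories (Example \ref{exomega}). We deduce this theorem from Theorem \ref{spaces}, which gives a necessary and sufficient condition with no restriction on $\C$. Both classifications are proved in a graded form, which gives for each small category the best connectivity of $\hat\phi$ that is valid for all diagrams.

For diagrams of spaces over a preordered set, $\nh X$ is the topological Grothendieck construction that Cianci and Ottina \cite{CO} introduced to classify fiber bundles. \v Zivaljevi\'c \cite{Zi} studied Grothendieck constructions of compact topological posets over finite posets, and Alvarez and Geoghegan \cite{AG} extended McCord's weak equivalence \cite{Mc} to a large class of topological posets. No parallel arrows occur in these works. Carcac\'ia Campos \cite{CC} builds models which do have parallel arrows, but compares the homotopy colimit with the classifying space of the Grothendieck construction, as Thomason does. Over a poset, allowing infinite index sets and arbitrary spaces takes little more than the argument of \cite{FM}. The substance of our results lies in the treatment of parallel arrows and in the converses.

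In Section 2 we define the comparison map, prove a vanishing result for the homology of categories, and give a local criterion which replaces the use of McCord's theorem on basis-like open covers in \cite{FM}. Section 3 contains the two classifications, their consequences and some examples.

\section{The non-Hausdorff homotopy colimit over a category and local methods}

We assume no separation axioms. For points of a space, $x\le y$ means that every open set containing $y$ contains $x$. Continuous maps preserve this preorder, and on a poset with the topology of downsets it is the given order. Two maps $u\le v$ are homotopic, by the homotopy which equals $u$ at times $t<1$ and $v$ at time $1$. For any poset $P$, the McCord map $BP\to P$, which sends the interior of a simplex to its least vertex, is a natural weak equivalence \cite{Mc}. We write $I=[0,1]$.

Throughout, $k\in\{-2,-1,0,1,\dots,\infty\}$. A category is \emph{$k$-acyclic} if the reduced integral homology $\tilde H_i$ of its classifying space vanishes for $-1\le i\le k$. Thus $(-1)$-acyclic means non-empty, and $(-2)$-acyclic is no condition. A functor $F:\C\to\mathrm{Set}$ is $k$-acyclic if its category of elements $\C\int F$ is. A map is \emph{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$, for all base points. For $n=\infty$ this means a weak equivalence.

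For a diagram of spaces $X$ we write $fx$ for $X(f)(x)$. The homotopy colimit $\hc X$ is the realization of the simplicial space $[q]\mapsto\coprod_{c_0\to\dots\to c_q}X_{c_0}$ \cite{BK}. It preserves objectwise weak equivalences, without cofibrancy hypotheses \cite[Appendix A]{DI}. In particular, its homology and fundamental groupoid can be computed from the CW-complex $\hc|\Sing X|$.

For $M:\C\to\mathrm{Ab}$, let $H_*(\C;M)$ be the homology of the complex with terms $\bigoplus_{c_0\to\dots\to c_q}M(c_0)$. Short exact sequences of functors give long exact sequences, and $H_*(\C;\Z F)=H_*(\C\int F)$. Applied to the singular chains of $X$, this construction gives a double complex which computes $H_*(\hc X)$.

We will use Quillen's Theorem A \cite{Qu} in a range of degrees. For a functor $u:\D\to\D'$, the map $Bu$ is equivalent to the homotopy colimit, over $b\in(\D')^{op}$, of the maps $B(b/u)\to *$. This has two standard consequences.
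\begin{itemize}
\item[(Q1)] If all the spaces $B(b/u)$ are $n$-connected, then $Bu$ is $(n+1)$-connected.
\item[(Q2)] If all the categories $b/u$ are $k$-acyclic, then $Bu$ is an isomorphism on $\tilde H_i$ for $i\le k$.
\end{itemize}

\begin{definition}\label{def}
Let $X$ be a $\C$-diagram of spaces. The \emph{non-Hausdorff homotopy colimit} $\nh X$ is the set $\coprod_c X_c$ with the following topology. A subset $U$ is open if each $U\cap X_c$ is open in $X_c$, and $fx\in U$ implies $x\in U$ for all $f:c\to d$ and $x\in X_c$.
\end{definition}

A function $u$ from $\nh X$ to a space is continuous if and only if it is continuous on each $X_c$ and $u(x)\le u(fx)$ for all $f$ and $x$. A basis of neighbourhoods of $y\in X_d$ is given by the open sets
\[\dn V=\{x : fx\in V\text{ for some arrow $f$ with target }d\},\]
where $V$ is an open neighbourhood of $y$ in $X_d$. Hence the definition agrees with those of \cite{FM} and \cite{CO} when these apply. If the $X_c$ are posets, $\nh X$ is the preordered set in which $x\le y$ when there is an arrow $x\to y$ in $\C\int X$.

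We define a natural map
\[\mu_X:\hc X\to\nh X.\]
Consider a point represented by a string $c_0\to\dots\to c_q$, a point $x\in X_{c_0}$ and $(t_0,\dots,t_q)\in\Delta^q$. Let $x_i$ be the image of $x$ in $X_{c_i}$. We send the point to $x_i$, where $i$ is the least index with $t_i>0$. This respects faces and degeneracies. It is continuous because the preimage in $X_{c_0}\times\Delta^q$ of an open set $U$ is $\bigcup_i\{x:x_i\in U\}\times\{t:t_i>0\}$.

A \emph{lax morphism} $\phi:K\to X$ is a family of continuous maps $\phi_c:K_c\to X_c$ such that $f\phi_c(x)\le\phi_d(fx)$ for all $f:c\to d$ and $x\in K_c$. It induces a continuous map $\nh\phi$, and we put $\hat\phi=(\nh\phi)\mu_K$. In the setting of \cite[Thm 3.1]{FM} this is the map constructed there. If $\phi$ is the identity, $\hat\phi=\mu_X$.

For an object $e$, let $\tilde X_e$ be the non-Hausdorff homotopy colimit of the restriction of $X$ to $\C/e$. Its points are the pairs $(x,h)$ with $x\in X_c$ and $h:c\to e$. Composition in the second variable makes $\tilde X$ a $\C$-diagram. The projections $\tilde X_e\to\nh X$, $(x,h)\mapsto x$, commute with the transition maps, so they define a map $\pi_X:\hc\tilde X\to\nh X$.

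\begin{proposition}\label{reduction}
There is a weak equivalence $r:\hc\tilde X\to\hc X$ with $\pi_X\simeq\mu_Xr$. If $\phi:K\to X$ is a lax morphism and every $\phi_c$ is a weak equivalence, then $\hat\phi$ is $n$-connected if and only if $\mu_X$ is.
\end{proposition}

\begin{proof}
The maps $r_e:\tilde X_e\to X_e$, $(x,h)\mapsto hx$, are continuous and natural in $e$. The inclusion $i_e(x)=(x,1_e)$ satisfies $r_ei_e=1$ and $1\le i_er_e$, so $r_e$ is a homotopy equivalence. The induced map $r$ is therefore a weak equivalence, and $\pi_X\le\mu_Xr$.

The maps $\tilde\phi_e:\tilde K_e\to\tilde X_e$, $(x,h)\mapsto(\phi_c(x),h)$, are continuous and strictly natural in $e$. They are weak equivalences, since $r_e\tilde\phi_ei_e=\phi_e$. The second assertion follows from
\[\hat\phi\, r\simeq(\nh\phi)\,\pi_K=\pi_X\,(\hc\tilde\phi)\simeq\mu_X\, r\,(\hc\tilde\phi).\qedhere\]
\end{proof}

From now on we only need to study $\mu_X$. The algebraic tool for this is modelled on the calculus of covering sieves in a Grothendieck topology. A \emph{cosieve} on $d$ is a subfunctor $T\subseteq\C(d,-)$. We also view it as a full subcategory of $d/\C$. For example, $E(f,g)$ and $E(d)$ are cosieves. Put $M_T=\Z\C(d,-)/\Z T$. Since $d/\C$ is contractible,
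\begin{equation}\label{MT}
H_i(\C;M_T)\cong\tilde H_{i-1}(T)\qquad(i\ge0).
\end{equation}
For $h:d\to e$, let $h^*T=\{l: lh\in T\}$, which is a cosieve on $e$. We say that $T$ is \emph{$k$-dense} if $h^*T$ is $k$-acyclic for every arrow $h$ with source $d$, including the identity. Given $M:\C\to\mathrm{Ab}$ and $m\in M(d)$, the \emph{annihilator} of $m$ is the cosieve $\Ann(m)=\{h:hm=0\}$.

\begin{proposition}\label{dense}
Let $\C$ be a small category.
\begin{enumerate}
\item A cosieve which contains a $k$-dense cosieve is $k$-dense, and so is the intersection of two $k$-dense cosieves.
\item If $M:\C\to\mathrm{Ab}$ is generated by elements with $k$-dense annihilators, then $H_i(\C;M)=0$ for $i\le k+1$.
\item If $E(d)$ is $k$-acyclic for all $d$, then every cosieve containing some $E(d)$ is $k$-acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For an inclusion of cosieves $u:S\subseteq T$ and $h\in T$, the category $h/u$ is isomorphic to $h^*S$. If all of these are $k$-acyclic, (Q2) shows that $S$ is $k$-acyclic if and only if $T$ is. Thus a cosieve containing a $k$-dense one is $k$-acyclic. If $S$ and $T$ are any two $k$-dense cosieves on $d$, then $h^*(S\cap T)=h^*S$ for $h\in T$, so $S\cap T$ is $k$-acyclic. Density follows in both cases because $h^*$ preserves inclusions, intersections and $k$-density.

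(2) We have $\Ann(hm)=h^*\Ann(m)$ and $\Ann(m\pm m')\supseteq\Ann(m)\cap\Ann(m')$. By (1), every element of $M$ has a $k$-dense annihilator. The class of functors under consideration is therefore closed under subfunctors. Consider the exact sequence
\[0\to M'\to P\to M\to0,\qquad P=\bigoplus_{d,\ m\in M(d)}M_{\Ann(m)},\]
in which the class of $1_d$ in the summand indexed by $m$ is sent to $m$. These classes generate $P$ and have $k$-dense annihilators, so $P$ and $M'$ belong to the class. By \eqref{MT}, $H_i(\C;P)=0$ for $i\le k+1$. In this range $H_i(\C;M)$ embeds in $H_{i-1}(\C;M')$. The result follows by induction on $i$, for all functors of the class at once.

(3) Consider the class of functors on which all constant arrows act as zero. It is closed under subfunctors and sums. It contains $M_T$ whenever $T\supseteq E(d)$, since $lh$ is constant if $l$ is. Each member is a quotient of a sum of functors $M_{E(e)}$, whose homology vanishes in degrees $\le k+1$. By the induction used in (2), the homology of every member vanishes in these degrees. Now apply \eqref{MT}.
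\end{proof}

We turn to the local criterion. Let $\sigma:Z\to\nh X$ be continuous, and let $c_z$ be the object such that $\sigma(z)\in X_{c_z}$. A \emph{lift of $\sigma$ with vertex $e$} is a family of arrows $\rho(z):c_z\to e$ such that $z\mapsto(\sigma(z),\rho(z))$ is a continuous map $Z\to\tilde X_e$. In terms of basic neighbourhoods, the condition reads as follows.
\begin{itemize}
\item[$(*)$] For each $z\in Z$ and each open neighbourhood $V$ of $\sigma(z)$ in $X_{c_z}$, every $z'$ close enough to $z$ admits an arrow $f:c_{z'}\to c_z$ with $f\sigma(z')\in V$ and $\rho(z')=\rho(z)f$.
\end{itemize}
As $e$ varies, the lifts form a functor $\Lambda(\sigma):\C\to\mathrm{Set}$. The \emph{germs of lifts} at $z$ form the functor $\Lambda_z(\sigma)=\operatorname{colim}_N\Lambda(\sigma|_N)$, where $N$ runs over the neighbourhoods of $z$.

The next result is of the same kind as the local-to-global theorems of \cite[Thm 6]{Mc}, \cite{DI} and \cite[Thm A.3.1]{Lu}, although the $\tilde X_e$ are not open subsets of $\nh X$. Its proof follows the classical route through small simplices and the fundamental groupoid.

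\begin{theorem}\label{local}
Let $X$ be a $\C$-diagram of spaces. If $\Lambda_z(\sigma)$ is $k$-acyclic for every singular simplex $\sigma:\Delta^n\to\nh X$ and every $z\in\Delta^n$, then $\mu_X$ is $(k+2)$-connected.
\end{theorem}

\begin{proof}
Since $\mu_X$ is surjective, we may assume $k\ge-1$. Write $L=\nh X$. We show first that the relative homology of $\pi_X$, with coefficients in any local system $\A$ on $L$, vanishes in degrees $\le k+2$.

For a singular simplex $\sigma$ of $L$, let $\A(\sigma)$ be the group of sections of $\sigma^*\A$. A singular simplex of $\tilde X_e$ is a singular simplex of $L$ together with a lift. Hence $H_*(\hc\tilde X;\pi_X^*\A)$ is computed by the double complex
\[D_{n,q}=\bigoplus_{\sigma:\Delta^n\to L}C_q\big(\C{\textstyle\int}\Lambda(\sigma);\A(\sigma)\big),\]
and $\pi_X$ corresponds to the augmentation into $D_{n,-1}=\bigoplus_\sigma\A(\sigma)=C_n(L;\A)$. The homology of the augmented total complex in degree $m$ is the relative homology of $\pi_X$ in degree $m+1$. Taking homology in the direction of $q$, we obtain for each $q\ge-1$ a complex $G^q_*$ with
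\[G^q_n=\bigoplus_{\sigma:\Delta^n\to L}G^q(\sigma),\qquad G^q(\sigma)=\tilde H_q\big(\C{\textstyle\int}\Lambda(\sigma);\A(\sigma)\big).\]
If $\sigma$ is a point of $X_c$ then $\Lambda(\sigma)=\C(c,-)$, so $G^q_0=0$ for all $q$. It is therefore enough to prove that $G^q_*$ is exact for $q\le k$.

Every affine map $a:\Delta^m\to\Delta^n$ induces a restriction $a^*:G^q(\sigma)\to G^q(\sigma a)$, functorially. The barycentric subdivision operator $\Sd$ and the usual chain homotopy between $\Sd$ and the identity are given by universal linear combinations of such affine maps. So both act on $G^q_*$. Let $q\le k$ and $\alpha\in G^q(\sigma)$. Homology commutes with filtered colimits, and $\tilde H_q(\C\int\Lambda_z(\sigma);\A(\sigma))=0$ by the universal coefficient theorem. Thus $\alpha$ restricts to zero on a neighbourhood of each $z$. By the Lebesgue number lemma, $\Sd^m\alpha=0$ for large $m$. As every cycle is homologous to its subdivisions, $G^q_*$ is exact.

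By Proposition \ref{reduction}, the relative homology of $\mu_X$ vanishes in the same range. In particular $\mu_X$ is an isomorphism on $H_0$ with all local coefficients. Taking as coefficients $\Z$ and the group rings of the fundamental groups of $L$, we see that $\mu_X$ is bijective on $\pi_0$ and surjective on $\pi_1$. This settles the case $k=-1$. For $k\ge0$ it remains to prove that $\mu_X$ is injective on $\pi_1$. The relative Hurewicz theorem, applied to universal covers of CW-approximations, then finishes the proof.

Let $\Pi$ be the fundamental groupoid of $\hc X$ on the set of points $\coprod X_c$, which meets every path component. It is generated by the paths in the spaces $X_c$ and the edges $[x,f]$ from $x$ to $fx$. We construct a left inverse $\Psi$ of the functor $\Pi\to\Pi_1(L)$ induced by $\mu_X$. For a path $\gamma:[a,b]\to L$ and a lift $\rho$ with vertex $e$, let $\rho\gamma$ be the path $t\mapsto\rho(t)\gamma(t)$ in $X_e$. Composing paths from left to right, put
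\[\Psi(\gamma,\rho)=[\gamma(a),\rho(a)]\cdot\rho\gamma\cdot[\gamma(b),\rho(b)]^{-1}.\]
This is multiplicative under subdivision of $[a,b]$. It does not change when $\rho$ is replaced by $l\rho$ with $l:e\to e'$, because in $\Pi$ we have $[x,h]\cdot[hx,l]=[x,lh]$, and $\beta\cdot[\beta(b),l]=[\beta(a),l]\cdot l\beta$ for any path $\beta$ in $X_e$.

Let $\rho'$ be another lift of $\gamma$. For each $t$, the germs of $\rho$ and $\rho'$ are joined by a finite zigzag in the connected category $\C\int\Lambda_t(\gamma)$, and this zigzag is defined over some neighbourhood of $t$. So $\rho$ and $\rho'$ give the same value on all sufficiently short subintervals, and hence on $[a,b]$. Since lifts exist locally, we can define $\Psi(\gamma)$ for every path by subdividing it, and the result is independent of all choices. A homotopy of paths can be cut into small squares over which lifts exist. The value of $\Psi$ on the boundary of such a square is conjugate to a null-homotopic loop of some $X_e$, so it is trivial. Thus $\Psi$ is a functor $\Pi_1(L)\to\Pi$.

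A path $\beta$ in $X_c$ has the lift $\rho=1_c$, which gives $\Psi(\mu_X\beta)=\beta$. The path $\mu_X[x,f]$ equals $x$ for $t<1$ and $fx$ for $t=1$. It has the lift given by $f$ for $t<1$ and the identity for $t=1$, which gives $\Psi(\mu_X[x,f])=[x,f]$. Therefore $\Psi$ is a left inverse.
\end{proof}

\begin{example}
Suppose that each point $y\in X_d$, for each $d$, has an open neighbourhood $V$ such that $f^{-1}V\cap g^{-1}V=\emptyset$ for distinct parallel arrows $f,g$ into $d$. If $\sigma(z_0)=y$, each $z$ near $z_0$ has a unique arrow $a_z:c_z\to d$ with $a_z\sigma(z)\in V$. By $(*)$, the germs of lifts at $z_0$ are exactly the families $ha_z$, so $\Lambda_{z_0}(\sigma)\cong\C(d,-)$. Hence $\mu_X$ is a weak equivalence. This covers all diagrams over preordered sets. When $\C$ is a group, it amounts to the classical comparison between the Borel construction and the orbit space of a covering action.
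\end{example}

\section{The range of the comparison theorem and applications}

By Proposition \ref{reduction}, the first theorem of the introduction is the case $k=\infty$ of the following result.

\begin{theorem}\label{posets}
For a small category $\C$ the following are equivalent.
\begin{enumerate}
\item $\mu_X$ is $(k+3)$-connected for every $\C$-diagram of posets $X$.
\item $E(f,g)$ is $k$-acyclic for every pair of parallel arrows $f,g$.
\end{enumerate}
If the hom-sets of $\C$ are finite, it is equivalent to require {\rm(1)} only for diagrams of finite posets.
\end{theorem}

\begin{proof}
Assume (2). Let $\D=\C\int X$, let $Q$ be the poset associated to the preordered set $\nh X$, and let $u:\D\to Q$ be the projection. Consider the diagram
\[\xymatrix{\hc BX\ar[r]^-{\eta}\ar[d]&B\D\ar[r]^{Bu}&BQ\ar[d]\\
\hc X\ar[r]^-{\mu_X}&\nh X\ar[r]&Q.}\]
The vertical maps are the weak equivalences given by McCord maps. The quotient map $\nh X\to Q$ is a homotopy equivalence, with any section as inverse. The space $\hc BX$ is the realization of the simplicial set whose $q$-simplices consist of a string $c_0\to\dots\to c_q$ and a chain $x_0\le\dots\le x_q$ in $X_{c_0}$. Thomason's equivalence $\eta$ \cite[Thm 1.2]{Th} sends such a simplex to the string with vertices $(c_i,f_ix_i)$, where $f_i:c_0\to c_i$ is the composite. Both routes through the diagram send its interior to the class of $x_0$, so the diagram commutes.

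By (Q1), it suffices to show that $B(u(a)/u)$ is $(k+2)$-connected for each $a\in\D$. The category $u(a)/u$ is the full subcategory $\D_a$ of the objects which receive an arrow from $a$. It is connected, so we may assume $k\ge-1$.

We claim that $\D_a$ satisfies (2). Let $f,g:(c,x)\to(d,y)$ be arrows of $\D_a$. An arrow which coequalizes them is given by $h:d\to e$ in $E(f,g)$ and a point $w\in X_e$ with $hy\le w$. The functor $(h,w)\mapsto h$ to $E(f,g)$ has the left adjoint $h\mapsto(h,hy)$, so it is a homotopy equivalence. This proves the claim.

In particular, any two parallel arrows of $\D_a$ can be coequalized, and so they are equal in its fundamental groupoid. If we choose arrows $v_b:a\to b$, every arrow $b\to b'$ equals $v_{b'}\circ v_b^{-1}$ in this groupoid. Thus $B\D_a$ is simply connected. Next consider the exact sequence of functors on $\D_a$
\[0\to M\to\Z\D_a(a,-)\to\Z\to0.\]
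The kernel $M$ is generated by the differences $f-g$ of parallel arrows with source $a$. The annihilator of $f-g$ is the cosieve $E(f,g)$ of $\D_a$, which is $k$-dense because $h^*E(f,g)=E(hf,hg)$. By Proposition \ref{dense}, $H_i(\D_a;M)=0$ for $i\le k+1$. The middle term has no homology in positive degrees, so $H_i(\D_a;\Z)=0$ for $1\le i\le k+2$. By the Hurewicz theorem $B\D_a$ is $(k+2)$-connected.

Conversely, assume (1). Let $f,g:c\to d$ and $T=E(f,g)$. Define posets
\[X_e=\C(c,e)\sqcup\big(\C(d,e)\smallsetminus T(e)\big),\]
whose only strict relations are $hf<h$ and $hg<h$, for $h$ in the second summand and $hf,hg$ in the first. An arrow $l:e\to e'$ acts by composition, except that an element $h$ of the second summand with $lh\in T$ is sent to the element $lhf=lhg$ of the first. This defines a diagram of posets, which are finite if the hom-sets are. The point $1_c\in\C(c,c)$ is below every point of $\nh X$, so this space is contractible. By (1), $\hc X$ is $(k+2)$-connected.

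On the other hand, $BX_e$ is the subdivision of a graph with vertex set $\C(c,e)$ and one edge from $hf$ to $hg$ for each $h\notin T(e)$. The homology of the pair $(BX_e,\C(c,e))$ is thus naturally isomorphic to $M_T(e)$, concentrated in degree one. Since $\hc\C(c,-)=B(c/\C)$ is contractible, we obtain
\[\tilde H_{i+2}(\hc X)\cong H_{i+1}(\C;M_T)\cong\tilde H_i(T)\qquad(i\ge-1).\]
Therefore $T$ is $k$-acyclic.
\end{proof}

When some $E(f,g)$ is not acyclic, the proof gives a diagram of posets for which $\hc X$ and $\nh X$ have different homology. So no other choice of comparison map would enlarge the class of categories.

For arbitrary spaces, parallel pairs must be replaced by data which record how a sequence can converge in $\nh X$. We say that two objects lie in the same \emph{strong component} of $\C$ if there are arrows between them in both directions.

\begin{definition}
A \emph{test} at an object $d$ consists of a sequence of arrows $s_n:b_n\to d$ and a non-empty family $\W$ of sequences $W=(W_n)$ of subsets $W_n\subseteq\C(b_n,d)$. We require that each $W\in\W$ have $W_n\ne\emptyset$ for all large $n$, and that the termwise intersection of two members of $\W$ contain a member of $\W$. An arrow $h:d\to e$ \emph{passes} the test if, for each $W\in\W$,
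\[hs_n\in hW_n\quad\text{for all large }n.\]
A family $\T$ of tests at $d$ is \emph{admissible} if it has at most $2^{\aleph_0}$ members and all the objects $b_n$ which occur in it lie in countably many strong components. We denote by $E(\T)$ the cosieve of the arrows which pass every test of $\T$.
\end{definition}

A parallel pair $f,g$ is a special case: take $s_n=f$ and the single sequence $W_n=\{g\}$. This test is passed exactly by the arrows of $E(f,g)$. A constant arrow passes every test.

\begin{theorem}\label{spaces}
For a small category $\C$ the following are equivalent.
\begin{enumerate}
\item $\mu_X$ is $(k+2)$-connected for every $\C$-diagram of topological spaces $X$.
\item $E(\T)$ is $k$-acyclic for every admissible family of tests $\T$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that {\rm(2)} implies {\rm(1)}]
Composing all the arrows of an admissible family $\T$ with $h$ gives an admissible family $h\T$, and $h^*E(\T)=E(h\T)$. Hence the cosieves $E(\T)$ are $k$-dense. We check the hypothesis of Theorem \ref{local}.

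Let $\sigma:\Delta^m\to\nh X$, $z_0\in\Delta^m$ and $d=c_{z_0}$. For each $z$ in the open neighbourhood $N=\sigma^{-1}(\dn X_d)$ of $z_0$, choose an arrow $a_z:c_z\to d$, with $a_{z_0}=1_d$. The objects $c_z$ lie in countably many strong components. Indeed, fix a countable basis of $N$ and choose for each $z$ a basic open set $N_z$ with $z\in N_z\subseteq\sigma^{-1}(\dn X_{c_z})$. If $N_z=N_{z'}$, there are arrows in both directions between $c_z$ and $c_{z'}$.

To each convergent sequence $z_n\to z$ in $N$ we associate the test
\[s_n=a_{z_n},\qquad W^V_n=\{a_zf\ :\ f:c_{z_n}\to c_z,\ f\sigma(z_n)\in V\},\]
where $V$ runs over the open neighbourhoods of $\sigma(z)$ in $X_{c_z}$. The set $W_n^V$ is non-empty for large $n$ because $\sigma$ is continuous. These tests form an admissible family $\T$. If $h\in E(\T)$, then $\rho(z)=ha_z$ is a lift of $\sigma|_N$. For if $(*)$ failed at some $z$ and $V$, there would be a sequence $z_n\to z$ with $ha_{z_n}\notin hW^V_n$ for all $n$.

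Now consider the evaluation map
\[\Z\Lambda_{z_0}(\sigma)\to\Z\C(d,-),\qquad\rho\mapsto\rho(z_0).\]
Its cokernel is generated by the class of $1_d$, whose annihilator contains $E(\T)$. Its kernel is generated by differences $\rho-\rho'$ of germs with the same vertex. Represent both germs on one neighbourhood $N'\subseteq N$ of $z_0$. The parallel pairs $(\rho(z),\rho'(z))$ with $z\in N'$ form an admissible family $\T'$, and $\Ann(\rho-\rho')\supseteq E(\T')$. By Proposition \ref{dense}, the kernel and the cokernel have no homology in degrees $\le k+1$. So $\C\int\Lambda_{z_0}(\sigma)\to d/\C$ is bijective on $H_i$ for $i\le k$ and surjective for $i=k+1$. Thus $\Lambda_{z_0}(\sigma)$ is $k$-acyclic.
\end{proof}

\begin{proof}[Proof that {\rm(1)} implies {\rm(2)}]
Let $\T$ be an admissible family at $d$, which we may assume non-empty, and let $T=E(\T)$. We will construct a diagram $X$ and a path in $\nh X$ which can be pushed into $X_e$ along $h:d\to e$ only if $h$ passes all the tests.

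\emph{Placing the tests along an interval.} List the strong components which occur in $\T$ as $\Gamma_1,\Gamma_2,\dots$, repeating each one infinitely often. Let $\Omega\subseteq I$ be the middle-third Cantor set, and give the label $\Gamma_j$ to its gaps of length $3^{-j}$. Let $\Omega'$ be obtained from $\Omega$ by removing $0$, $1$ and the endpoints of the gaps. For $\xi\in\Omega'$ and $\varepsilon>0$, the interval $(\xi-\varepsilon,\xi)$ meets $\Omega$, so it contains gaps with every label.

Each of the sets $\Omega'\cap[2\cdot3^{-j},3^{1-j}]$ has cardinality $2^{\aleph_0}$. We can therefore assign to each $\xi\in\Omega'$ a test $(s_n^\xi,\W^\xi)$ of $\T$, in such a way that every test is assigned to points arbitrarily close to $0$. Choose points $t_n^\xi\in(\xi-1/n,\xi)$, each lying in a gap labelled by the strong component of the source of $s^\xi_n$. Since $\Omega'\times\mathbb N$ injects into each gap, we can take all the $t^\xi_n$ to be distinct.

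For each $t\in I$ we define an object $c_t$ and an arrow $a_t:c_t\to d$. If $t\in\Omega$, let $a_t=1_d$. If $t=t_n^\xi$, let $a_t=s_n^\xi$. For any other $t$ in a gap labelled $\Gamma_j$, let $a_t$ be any arrow from an object of $\Gamma_j$ to $d$.

\emph{The diagram.} Let
\[X_e=\{(t,v): t\in I,\ v\in\C(c_t,e)\},\]
with $\C$ acting by composition, and let $p:X_e\to I$ be the projection. To each point $x=(t,v)$ we attach some subsets of $X_e$, which we call its \emph{tails}. A tail depends on a number $\varepsilon>0$ and, if $t\in\Omega'$, on a sequence $W\in\W^t$. It consists of the points $(t',v')$ with $0<|t'-t|<\varepsilon$, subject to the following conditions.
\begin{itemize}
\item If $t\notin\Omega$, there is no further condition.
\item If $t\in\Omega\smallsetminus\Omega'$, we require $v'=va_{t'}$.
\item If $t=\xi\in\Omega'$, we require $v'\in vW_n$ when $t'=t^\xi_n$, and $v'=va_{t'}$ when $t'$ is not in the sequence $(t^\xi_n)_n$.
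\end{itemize}
Declare a set open if it contains a tail of each of its points. The intersection of two tails of $x$ contains a third, so this is a topology. An arrow $l:e\to e'$ carries each tail of $x$ into the tail of $lx$ with the same parameters. Hence $X$ is a diagram of spaces. The map $p$ is continuous, and its fibers are discrete because every subset of a fiber is closed. We need four properties.

(a) \emph{If $x_n\to x$ in $X_e$ and $p(x_n)\ne p(x)$ for all $n$, then each tail $A$ of $x$ contains $x_n$ for all large $n$.} Let $U$ be obtained from $X_e$ by removing the $x_n$ which are not in $A$, and the points other than $x$ in the fiber of $x$. Then $U$ contains $x$ and $A$. Any other $x'\in U$ has $p(x')\neq p(x)$. Since $p(x_n)\to p(x)$, a small punctured interval around $p(x')$ avoids $p(x)$ and all the $p(x_n)$, so $U$ contains a tail of $x'$. Thus $U$ is an open neighbourhood of $x$, and (a) follows.

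(b) \emph{If $h:d\to e$ is in $T$, then $t\mapsto(t,ha_t)$ is a path in $X_e$.} It suffices that each tail of $(t,ha_t)$ contain $(t',ha_{t'})$ for all $t'\ne t$ close to $t$. This is immediate unless $t=\xi\in\Omega'$. In that case it holds because $hs_n^\xi\in hW_n$ for all but finitely many $n$.

(c) \emph{The points $\gamma(t)=(t,1_{c_t})\in X_{c_t}$ form a path in $\nh X$.} Each tail of $\gamma(t)$ contains a point $(t',v')$ over every $t'\ne t$ close to $t$. For $t\notin\Omega$ this holds because $c_{t'}$ and $c_t$ are in the same strong component. For $t\in\Omega$ we can take $v'=a_{t'}$ or $v'\in W_n$, as $W_n\neq\emptyset$ for large $n$. Since $(t',v')=v'\gamma(t')$, an open set of $\nh X$ which contains this tail also contains $\gamma(t')$.

(d) \emph{If $h:d\to e$ is not in $T$, then $\{(0,h)\}$ is a path component of $X_e$.} Suppose that $\lambda$ is a non-constant path starting at $(0,h)$. The fibers of $p$ are discrete, so after discarding an initial interval on which $\lambda$ is constant we may assume that $p\lambda$ is positive at arbitrarily small times. For small $t>0$, let $\tau(t)$ be the first time at which $p\lambda$ takes the value $t$. Then $\tau$ is increasing and left continuous, and $\tau(t)\to0$ as $t\to0$. Applying (a) at $(0,h)$, we find that $\lambda\tau(t)=(t,ha_t)$ for all $t$ in some interval $(0,\delta)$. Choose $\xi\in\Omega'\cap(0,\delta)$ whose test is not passed by $h$. By left continuity, $(t^\xi_n,hs^\xi_n)\to(\xi,h)$. By (a), for each $W\in\W^\xi$ we have $hs^\xi_n\in hW_n$ for large $n$. This is a contradiction.

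\emph{The homology of $T$.} Consider the diagrams of subspaces of $\C(d,e)\times I$
\[Y'_e=(T(e)\times I)\cup(\C(d,e)\times\{1\}),\qquad Y_e=Y'_e\cup(\C(d,e)\times\{0\}).\]
By (b), $j(h,t)=(t,ha_t)$ defines a morphism of diagrams $j:Y\to X$. The projection $q:\nh Y\to I$ is continuous, and $\gamma q\le\nh j$ because $j(h,t)=ha_t\gamma(t)$. By (c), $\nh j$ is null-homotopic, and hence so is $\mu_X(\hc j)=(\nh j)\mu_Y$. By (1), $\mu_X$ is injective on $H_i$ for $i\le k+1$. Therefore $\hc j$ is zero on $\tilde H_i$ for $i\le k+1$.

Regard $M_T(e)$ as a complex concentrated in degree zero. Let $\theta:C_*(X_e)\to M_T(e)$ send each point $(0,h)$ to the class of $h$, and all other singular simplices to zero. It is natural in $e$, and it is a chain map by (d). The space $Y_e$ is the disjoint union of $Y'_e$ and the discrete set $(\C(d,e)\smallsetminus T(e))\times\{0\}$. So $\theta j$ vanishes on $C_*(Y'_e)$ and induces a quasi-isomorphism $C_*(Y_e,Y'_e)\to M_T(e)$. Since $\hc Y'\simeq B(d/\C)$ is contractible, the composite
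\[\tilde H_i(\hc Y)\xrightarrow{\ j_*\ }H_i(\hc X)\xrightarrow{\ \theta_*\ }H_i(\C;M_T)\]
is an isomorphism for every $i\ge0$. We conclude that $H_i(\C;M_T)=0$ for $i\le k+1$. By \eqref{MT}, $T$ is $k$-acyclic.
\end{proof}

For most categories met in practice the tests can be avoided. The next corollary contains the second theorem of the introduction.

\begin{corollary}\label{constant}
If $E(d)$ is $k$-acyclic for every $d$, then $\mu_X$ is $(k+2)$-connected for every $\C$-diagram of spaces. The converse holds if $\C$ has countably many objects and at most $2^{\aleph_0}$ arrows. If $\C$ is finite, both conditions are equivalent to the $k$-acyclicity of all the $E(f,g)$.
\end{corollary}

\begin{proof}
Since $E(\T)\supseteq E(d)$, the first assertion follows from Proposition \ref{dense}(3) and Theorem \ref{spaces}. Under the hypothesis of the second, all the parallel pairs with target $d$ form an admissible family $\T$, and $E(\T)=E(d)$. A single pair is also an admissible family, so these conditions imply that each $E(f,g)$ is $k$-acyclic. Conversely, if all the $E(f,g)$ are $k$-acyclic then they are $k$-dense. For finite $\C$, the cosieve $E(d)$ is a finite intersection of them, and Proposition \ref{dense}(1) applies.
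\end{proof}

\begin{corollary}\label{classes}
Let $\C$ be a small category.
\begin{enumerate}
\item If $\C$ is a preordered set or has a terminal object, $\mu_X$ is a weak equivalence for every diagram of spaces.
\item If $\C$ is filtered, $\mu_X$ is a weak equivalence for every diagram of posets.
\item If all the arrows of $\C$ are monomorphisms, $\mu_X$ is a weak equivalence for every diagram of posets if and only if $\C$ is a preordered set.
\item If $\C$ is a countable monoid, $\mu_X$ is a weak equivalence for every diagram of spaces if and only if there is an element $h$ with $hf=h$ for all $f$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $E(d)$ has an initial or a terminal object. In a filtered category every non-empty cosieve is filtered, hence contractible, and $E(f,g)$ is non-empty. This gives (2). In (3), $E(f,g)$ is empty whenever $f\ne g$. In (4), the elements described are the constant arrows. If there is one, the monoid is a filtered category and $E(d)$ is a non-empty cosieve.
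\end{proof}

The homotopy lemma and the cofinality theorem of \cite[Section 2]{FM} extend to the same categories.

\begin{corollary}
Let $\C$ and $\C'$ satisfy the conditions of Theorem \ref{posets} (resp.\ Theorem \ref{spaces}) with $k=\infty$, and let $X,Y$ be $\C$-diagrams of posets (resp.\ spaces).
\begin{enumerate}
\item A lax morphism $\phi:Y\to X$ which is an objectwise weak equivalence induces a weak equivalence $\nh Y\to\nh X$.
\item If $u:\C'\to\C$ is a functor and $B(d/u)$ is contractible for every $d$, then $\nh u^*X\to\nh X$ is a weak equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), both $\mu_Y$ and $\hat\phi=(\nh\phi)\mu_Y$ are weak equivalences. In (2), the weak equivalences $\mu_{u^*X}$ and $\mu_X$ identify the map with $\hc u^*X\to\hc X$, to which the cofinality theorem of Bousfield and Kan \cite{BK} applies.
\end{proof}

We finish with three examples, which show that the conditions above cannot be replaced by some simpler ones.

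\begin{example}\label{exA}
Let $A$ be a finite poset. Form a category $\C_A$ by adding to $A$ two objects $c,d$, two arrows $f,g:c\to d$, and exactly one arrow from each of $c,d$ to each element of $A$:
\[\xymatrix{c\ar@<.5ex>[r]^f\ar@<-.5ex>[r]_g&d\ar[r]&A.}\]
The only distinct parallel arrows are $f$ and $g$, and $E(f,g)\cong A$. So $\mu_X$ is a weak equivalence for all diagrams of posets, or of spaces, if and only if $A$ is acyclic. This includes the face poset of the $2$-skeleton of the dodecahedral Poincar\'e sphere, suitably triangulated, which is not simply connected. If $BA\simeq S^m$, the best connectivity of $\mu_X$ is exactly $m+2$ for diagrams of posets and exactly $m+1$ for diagrams of spaces.
\end{example}

\begin{example}
Let $\kappa$ be an infinite regular cardinal and let $\C$ be the monoid of ordinals $\alpha<\kappa$ under $\max$. It is filtered, so $\mu_X$ is a weak equivalence for every diagram of posets. No element passes the test given by $s_n=0$ and the sequences $W^\alpha_n=\{\beta:\alpha\le\beta<\kappa\}$. Hence there is a diagram of spaces for which $\mu_X$ is not even $1$-connected. For $\kappa=\aleph_0$ this shows that the two classifications differ already for countable categories. For $\kappa>2^{\aleph_0}$, every admissible family of parallel pairs has a non-empty, hence contractible, cosieve. So tests cannot be replaced by parallel pairs in Theorem \ref{spaces}.
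\end{example}

\begin{example}\label{exomega}
Let $\C$ have objects $c_\alpha$, $d$ and $e_\beta$ for $\alpha,\beta<\omega_1$. It is generated by the chain $d<e_0<e_1<\cdots$ and arrows $f_\alpha,g_\alpha:c_\alpha\to d$, subject to the relations that $d\to e_\beta$ coequalizes $f_\alpha$ and $g_\alpha$ when $\alpha<\beta$. This category is filtered and $E(d)$ is empty. Its strong components are single objects, so an admissible family $\T$ involves only countably many objects. For large $\beta$, each of them has exactly one arrow to $e_\beta$. Thus $E(\T)$ is non-empty, hence contractible, and $\mu_X$ is a weak equivalence for every diagram of spaces. The converse in Corollary \ref{constant} therefore needs a restriction on the size of $\C$.
\end{example}

\end{document}
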